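\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\DD}{\mathscr D}
\newcommand{\CC}{\mathscr C_\gamma}
\newcommand{\KK}{\mathscr K}
\newcommand{\e}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title[Large deviations for a reaction-diffusion model]
{A short proof of the dynamical large deviations for a reaction-diffusion model}
\author{Claude}
\date{Autonomous unpublished manuscript}

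\begin{abstract}
We give a short proof of the dynamical large deviation principle of Landim
and Tsunoda for the Glauber-Kawasaki dynamics on the one-dimensional torus.
The proof covers all strictly positive local flip rates: the birth and death
rates need not be concave.
\end{abstract}

\maketitle

\section{Introduction}

The stationary state of a particle system out of equilibrium is seldom
explicit. One way to reach its large deviations is to compute the cost of each
space-time trajectory of the density, and then to minimize this cost
\cite{mft}. This requires a dynamical large deviation principle whose upper
and lower bounds agree on all trajectories, smooth or not.

The model studied here adds spin flips to a fast symmetric exclusion process.
It is due to De Masi, Ferrari and Lebowitz \cite{dfl}, who showed that the
density follows the equation
\begin{equation}\label{hydro}
\partial_t\rho \;=\; \tfrac12\Delta\rho + B(\rho)-D(\rho)\;,
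\end{equation}
in which $B$ and $D$ are the mean rates of birth and death.

Jona-Lasinio, Landim and Vares \cite{jlv} extended to this model the large
deviation estimates of Kipnis, Olla and Varadhan \cite{kov}. Bodineau and
Lagouge \cite{bl} obtained the lower bound on all trajectories, for a boundary
driven version, when $B$ and $D$ are concave and monotone. They expected
concavity to be unnecessary. Landim and Tsunoda \cite[Theorem 2.5]{lt} proved
the full principle on the torus, from deterministic initial configurations and
with a good rate function, assuming only concavity. Their theorem is the basis
of the static large deviations in \cite{flt}. More recently, Bouley and Landim
\cite{bol} simplified one step of the usual approximation scheme for another
model with a non-convex rate function, and named the non-concave
reaction-diffusion model as a possible application.

In this article we give a simpler proof of the theorem of Landim and Tsunoda,
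which also removes the concavity hypothesis. We know of no earlier proof in
this generality. The hydrostatic limit, also proved in \cite{lt}, is not
discussed.

\medskip
\noindent{\bf Comments on the proof}.
The central problem is to approximate a path $\rho$ of finite cost $I(\rho)$ by
smooth paths whose cost is asymptotically no larger. The proof in \cite{lt}
takes four successive steps, each with its own cost estimate: a time reversal
near $t=0$, a convex combination, a convolution in space and a convolution in
time. It is preceded by a proof that $I$ is lower semicontinuous, which rests
on an entropy-type energy estimate and a double mollification. The
probabilistic bounds are taken from \cite{jlv}.

We use one approximation. Let the path follow \eqref{hydro} up to a small time
$s$, and afterwards be, up to a correction of order $s$, the delayed path
$e^{-as}P_s\rho_{t-s}$, where $P_s$ is the heat semigroup and $a$ is a constant.
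The two pieces join because \eqref{hydro} itself performs the smoothing of the
initial profile, so no time reversal is needed. The average of these paths over
$s$ is smooth in both variables and takes values in $(0,1)$ at positive times.

Its cost is estimated by Jensen's inequality. The averaged birth rate is at
most a constant times the birth rate of the averaged path, because $B(r)$ is
comparable to $1-r$; similarly for deaths. Concavity would make this constant
equal to $1$. The observation that replaces concavity is that any constant will
do: it is absorbed by testing $I(\rho)$ with $\alpha G$ instead of $G$, where
$\alpha<1$, since $e^{\alpha G}$ is negligible against $e^G$ for large $G$.

This argument, given in Section \ref{secdense}, uses neither lower
semicontinuity nor an energy bound. The energy bound follows from it, as it
then has to be checked only on smooth paths. Lower semicontinuity and
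compactness of the level sets follow from the large deviation bounds
themselves.

The remaining ingredients are known, and we prove them so that no result on
particle systems has to be quoted. Starting the approximation along the
hydrodynamic equation and smoothing with the heat kernel are devices of the
schemes in \cite{flm,lt}; see also \cite{qrv,blm}. Bounding the energy by the
cost goes back to \cite{qrv}. The elliptic equation \eqref{ell} comes from
\cite{jlv}, and the exponential martingales and the superexponential estimate
from \cite{kov,jlv}; see \cite[Chapter 10]{kl}. For smooth paths we obtain the
lower bound by the exposed point argument of the G\"artner-Ellis and Baldi
theorems \cite{dz}, which avoids the hydrodynamic limit of a perturbed process.

\medskip
Section \ref{secnot} contains the definitions and the theorem. Section
\ref{secrate} collects three properties of the rate function, Section
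\ref{secdense} constructs the approximation, and Section \ref{secproof} proves
the theorem. Two classical facts are proved in Section \ref{secapp}.

\section{Notation and Results}\label{secnot}

Fix $T>0$ and a measurable profile $\gamma:\T\to[0,1]$, where $\T=\R/\Z$. We
write $\lan\cdot,\cdot\ran$ for integration over $\T$, $\iint$ for the Lebesgue
integral over $[0,T]\times\T$, and $\|\cdot\|_1$ for the norm of
$L^1([0,T]\times\T)$. The class $C^{m,n}$ consists of the functions on
$[0,T]\times\T$ with $m$ continuous derivatives in time and $n$ in space.

\subsection{Reaction-diffusion model}
Let $\T_N=\Z/N\Z$ and $X_N=\{0,1\}^{\T_N}$. For $\eta\in X_N$, exchanging the
values at $x$ and $x+1$ gives $\eta^{x,x+1}$, flipping the value at $x$ gives
$\eta^x$, and $(\tau_x\eta)(y)=\eta(x+y)$. Let $c$ be a strictly positive
cylinder function, with minimum $c_0$ and maximum $c_1$. The process $\eta_t$
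has generator
\[
\mathcal L_Nf(\eta)=\frac{N^2}2\sum_{x\in\T_N}[f(\eta^{x,x+1})-f(\eta)]
+\sum_{x\in\T_N}c(\tau_x\eta)\,[f(\eta^x)-f(\eta)]\;.
\]
With $\nu_r$ the Bernoulli product measure of density $r$, set
\[
B(r)=E_{\nu_r}[(1-\eta(0))\,c]\;,\qquad D(r)=E_{\nu_r}[\eta(0)\,c]\;,\qquad
\chi(r)=r(1-r)\;,
\]
and $F=B-D$. These are polynomials, and for $0\le r\le1$
\begin{equation}\label{comp}
c_0(1-r)\le B(r)\le c_1(1-r)\;,\qquad c_0r\le D(r)\le c_1r\;.
\end{equation}

\subsection{Hydrodynamic equation}
Let $P_t$ be the semigroup generated by $\frac12\Delta$ on $\T$, and put
\[
a=c_0+c_1\;,\qquad \theta_t=e^{-at}\;,\qquad \kappa=c_0/a\;.
\]
The following form of Duhamel's formula is proved in Section \ref{secapp}.

\begin{proposition}\label{lambda}
Equation \eqref{hydro} has a solution $\lambda:[0,\infty)\times\T\to[0,1]$ which
is smooth for $t>0$, satisfies $\lambda_0=\gamma$ and is weakly continuous at
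$t=0$. For $t>0$,
\begin{equation}\label{xi}
\lambda_t=\theta_tP_t\gamma+(1-\theta_t)\,\xi_t\;,
\end{equation}
where $\xi$ is smooth and $\kappa\le\xi\le1-\kappa$.
\end{proposition}

\subsection{Dynamical large deviations}
Let $\M_+$ be the compact space of nonnegative measures on $\T$ of mass at most
$1$, with the weak topology. We metrize it by
$d(\pi,\pi')=\sum_{k\ge1}2^{-k}|\lan\pi-\pi',g_k\ran|$, where the $g_k$
enumerate the functions $\cos(2\pi nu)$, $\sin(2\pi nu)$, $n\ge0$. The measures
with a density bounded by $1$ form a closed subset $\M_{+,1}$. Let
$\DD=D([0,T],\M_+)$, with the Skorokhod topology. A path
$\pi_t(du)=\rho(t,u)\,du$ is identified with its density $\rho$. Let $\CC$ be
the set of continuous paths in $\M_{+,1}$ that start from $\gamma$. Recall that
convergence in $\DD$ to a continuous path is the same as uniform convergence.

For $G\in C^{1,2}$ define
\begin{align*}
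L_G(\pi)&=\lan\pi_T,G_T\ran-\lan\gamma,G_0\ran
-\int_0^T\lan\pi_t,\partial_tG_t+\tfrac12\Delta G_t\ran\,dt\;,\\
\mathcal H_G(\rho)&=\iint\Big\{\tfrac12\chi(\rho)(\nabla G)^2
+B(\rho)(e^G-1)+D(\rho)(e^{-G}-1)\Big\}\;.
\end{align*}
For $\rho\in D([0,T],\M_{+,1})$ let $J_G(\rho)=L_G(\rho)-\mathcal H_G(\rho)$, and
\[
I(\rho)=\sup_{G\in C^{1,2}}J_G(\rho)\;,\qquad
\mathcal Q(\rho)=\sup_{G\in C^{0,1}}\iint\{2\rho\,\nabla G-G^2\}\;.
\]
On the rest of $\DD$ set $I=\mathcal Q=\infty$. Note that $I\ge J_0=0$. The
rate function of \cite{lt} is
\[
I_T(\pi|\gamma)=\begin{cases}I(\pi)&\text{if }\mathcal Q(\pi)<\infty\;,\\
\infty&\text{otherwise}\;.\end{cases}
\]

Let $\pi^N(\eta)=N^{-1}\sum_x\eta(x)\delta_{x/N}$. Given $\eta^N\in X_N$, we
denote by $\PP_N$ the law of the process started from $\eta^N$, by $\EE_N$ the
expectation, and by $Q_N$ the law on $\DD$ of the path
$\pi^N=(\pi^N(\eta_t))_{0\le t\le T}$.

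\begin{theorem}\label{main}
Suppose that $\pi^N(\eta^N)$ converges weakly to $\gamma(u)\,du$. Then, for all
closed $\mathcal C\subset\DD$ and all open $\mathcal O\subset\DD$,
\begin{align*}
\limsup_{N\to\infty}\frac1N\log Q_N(\mathcal C)
&\le-\inf_{\pi\in\mathcal C}I_T(\pi|\gamma)\;,\\
\liminf_{N\to\infty}\frac1N\log Q_N(\mathcal O)
&\ge-\inf_{\pi\in\mathcal O}I_T(\pi|\gamma)\;.
\end{align*}
The function $I_T(\cdot|\gamma)$ is lower semicontinuous, its level sets are
compact, and it coincides with $I$.
\end{theorem}

\begin{remark}
For concave $B$ and $D$ this is \cite[Theorem 2.5]{lt}. Concavity fails for
Glauber's Ising rates $c=(1-bs_0s_1)(1-bs_0s_{-1})$, where $s_x=2\eta(x)-1$
and $0<b<1$, exactly when the potential has two wells. Indeed, with $v=2r-1$,
\[
B(r)=D(1-r)=\tfrac12(1-v)(1+bv)^2\;,\qquad F(r)=(2b-1)v-b^2v^3\;,
\]
and $B$ is concave on $[0,1]$ if and only if $b\le1/2$.
\end{remark}

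\section{The rate function $I_T(\cdot|\gamma)$}\label{secrate}

We first show that paths of finite cost are continuous, and then examine smooth
paths. For $0<S\le T$, a superscript $S$ on $L_G$, $\mathcal H_G$ or $J_G$ means
that $T$ is replaced by $S$.

\begin{lemma}\label{cont}
If $I(\pi)<\infty$, then $\pi\in\CC$, and $J^S_G(\pi)\le I(\pi)$ for all
$0<S\le T$ and $G\in C^{1,2}([0,S]\times\T)$.
\end{lemma}

\begin{proof}
Fix $t\in[0,T]$ and $g\in C^2(\T)$. Let $\zeta$ be a smooth function supported
in $[-1,1]$, which increases up to $\zeta(0)=1$ and then decreases. For
$G(s,u)=\zeta(n(s-t))g(u)$, as $n\to\infty$, $J_G(\pi)$ tends to
$\lan\pi_t-\pi_{t-},g\ran$, with the convention $\pi_{0-}=\gamma$. This linear
function of $g$ is bounded above by $I(\pi)$, so it vanishes. Hence
$\pi\in\CC$.

For the second claim, multiply $G$ by a smooth function of time which decreases
from $1$ to $0$ on $[S-2\delta,S-\delta]$, and extend the product by $0$. By the
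continuity of $\pi$, the value of $J$ at this test function tends to
$J^S_G(\pi)$ as $\delta\downarrow0$.
\end{proof}

\begin{definition}
Let $\Pi$ be the set of paths $\sigma\in\CC$ which agree with $\lambda$ on some
interval $[0,\delta]$, $\delta>0$, and which are smooth with values in $(0,1)$
on $(0,T]\times\T$.
\end{definition}

For $\sigma\in\Pi$ the function $\partial_t\sigma-\frac12\Delta\sigma$ is
bounded, and integration by parts gives
\begin{equation}\label{ibp}
L_G(\sigma)=\iint G\,(\partial_t\sigma-\tfrac12\Delta\sigma)\;.
\end{equation}

\begin{lemma}\label{energy}
For $\sigma\in\Pi$, $\frac38\mathcal Q(\sigma)\le I(\sigma)+\frac12+2c_1T$.
\end{lemma}

\begin{proof}
Take $G=\zeta(t)\sigma$, where $\zeta:[0,T]\to[0,1]$ is smooth, nondecreasing
and zero near $t=0$. By \eqref{ibp}, and since $\chi\le1/4$ and $0\le G\le1$,
\[
L_G(\sigma)\ge-\tfrac12+\tfrac12\iint\zeta(\nabla\sigma)^2\;,\qquad
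\mathcal H_G(\sigma)\le\tfrac18\iint\zeta(\nabla\sigma)^2+2c_1T\;.
\]
Subtract, let $\zeta\uparrow1$, and use
$\mathcal Q(\sigma)\le\iint(\nabla\sigma)^2$.
\end{proof}

\begin{lemma}\label{exposed}
For each $\sigma\in\Pi$ there is $H\in C^{1,2}$ such that $J_H(\pi)<I(\pi)$ for
all $\pi\in\CC\setminus\{\sigma\}$.
\end{lemma}

\begin{proof}
For fixed $t\in(0,T]$ consider the equation on $\T$
\begin{equation}\label{ell}
-\nabla(\chi(\sigma_t)\nabla h)+B(\sigma_t)e^h-D(\sigma_t)e^{-h}
=\partial_t\sigma_t-\tfrac12\Delta\sigma_t\;.
\end{equation}
The coefficients $\chi(\sigma_t)$, $B(\sigma_t)$, $D(\sigma_t)$ are smooth and
strictly positive. So \eqref{ell} is the Euler-Lagrange equation of a
continuous, strictly convex and coercive functional on $H^1(\T)\subset C(\T)$.
It has a unique solution $H_t$, and the equation shows that $H_t\in C^2(\T)$.
The linearized operator has the form $-\nabla(\chi(\sigma_t)\nabla\,\cdot\,)+q$
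with $q>0$ continuous, and is therefore an isomorphism from $C^2(\T)$ onto
$C(\T)$. By the implicit function theorem, $t\mapsto H_t\in C^2(\T)$ is of
class $C^1$. Since $\sigma=\lambda$ for small $t$, there $H_t=0$. Thus
$H\in C^{1,2}$.

By \eqref{ibp} and \eqref{ell}, the identity
\begin{equation}\label{weak}
L_G(\rho)=\iint\Big\{\chi(\rho)\nabla H\,\nabla G
+\big(B(\rho)e^H-D(\rho)e^{-H}\big)G\Big\}\;,\qquad G\in C^{1,2},
\end{equation}
holds for $\rho=\sigma$. It also holds for any $\rho\in\CC$ with
$J_H(\rho)=I(\rho)$, because $s\mapsto J_{H+sG}(\rho)$ is then maximal at $s=0$.
It remains to show that such a $\rho$ equals $\sigma$.

Let $w=\rho-\sigma$ and $A\ge1$. For a smooth $\varphi$ with $|\varphi|\le1$, take
$G_t=\int_t^Te^{-Ar}P_{r-t}\varphi_r\,dr$. Then $G_T=0$ and
$\partial_tG+\frac12\Delta G=-e^{-At}\varphi$. From
$\|\nabla P_rg\|_\infty\le r^{-1/2}\|g\|_\infty$ we get
$|G_t|+|\nabla G_t|\le3A^{-1/2}e^{-At}$. Subtracting the two identities
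\eqref{weak}, and using that $\chi$, $B$, $D$ are Lipschitz,
\[
\iint e^{-At}w\,\varphi\;\le\; CA^{-1/2}\iint e^{-At}|w|\;,
\]
with $C$ independent of $A$ and $\varphi$. Take the supremum over $\varphi$ and
$A>C^2$ to conclude that $w=0$.
\end{proof}

\section{$I_T(\cdot|\gamma)$-Density}\label{secdense}

This section contains the main step of the proof.

\begin{theorem}\label{dense}
If $I(\rho)<\infty$, there are paths $\sigma^\e\in\Pi$ such that
$\sigma^\e\to\rho$ in $\DD$ as $\e\downarrow0$ and
$\limsup_{\e\downarrow0}I(\sigma^\e)\le I(\rho)$.
\end{theorem}

Concavity is replaced by an inequality between real numbers. For $0<\alpha<1$
let $e_\alpha(g)=(e^{\alpha g}-1)/\alpha$. This function is convex, and
$g\le e_\alpha(g)\le e^g-1$.

\begin{lemma}\label{scalar}
For $0<\alpha<1$ and $K\ge1$ there is a constant $C_{\alpha,K}$ such that
\[
b'e_\alpha(g)-b\,(e^g-1)\le C_{\alpha,K}\,|b'-b|
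\qquad\text{whenever } 0\le b'\le Kb,\ g\in\R\;.
\]
\end{lemma}

\begin{proof}
Choose $g_0>0$ such that $Ke_\alpha(g)\le e^g-1$ for $g\ge g_0$. For such $g$
the left-hand side is nonpositive. For $g\le g_0$ it is at most
$(b'-b)(e^g-1)\le e^{g_0}|b'-b|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
\emph{The path.} By Lemma \ref{cont}, $\rho\in\CC$. For $0<s<T$ define
\begin{equation}\label{delay}
\rho^s_t=\begin{cases}\lambda_t&\text{if }t\le s\;,\\
\theta_sP_s\rho_{t-s}+(1-\theta_s)P_{t-s}\xi_s&\text{if }t\ge s\;.\end{cases}
\end{equation}
The two expressions agree at $t=s$ by \eqref{xi}. For $\e<T/2$ let $m=m_\e$ be
a smooth probability density on $\R$ with support in $(\e,2\e)$, and set
\[
\sigma=\sigma^\e=\int m(s)\,\rho^s\,ds\;.
\]

We check that $\sigma\in\Pi$. Clearly $\sigma=\lambda$ on $[0,\e]$. Both
$\rho^s_t$ and $1-\rho^s_t$ are at least $\kappa(1-\theta_{t\wedge s})$, so
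$0<\sigma_t<1$ for $t>0$. With $w_s=m(s)(1-\theta_s)\xi_s$, extended by zero,
\[
\sigma_t=\lambda_t\int_t^\infty m(s)\,ds
+\int_0^t m(t-r)\,\theta_{t-r}P_{t-r}\rho_r\,dr+\int_0^\infty P_rw_{t-r}\,dr\;.
\]
The first term is smooth for $t>0$. The second is the space-time convolution of
a bounded function with a smooth compactly supported kernel. In the third, all
derivatives fall on the smooth compactly supported function $w$. Hence
$\sigma\in\Pi$.

For $g\in C(\T)$ and $t\ge s$ we have
$\lan\rho^s_t,g\ran=\lan\rho_{t-s},P_sg\ran+O(s)$. Since $\rho$ and $\lambda$
are weakly continuous and start from $\gamma$, it follows that
$\lan\rho^s_t,g\ran\to\lan\rho_t,g\ran$ as $s\downarrow0$, uniformly in
$t\in[0,T]$. Thus $\sigma^\e\to\rho$ in $\DD$.

\smallskip
\emph{The averaged coefficients.} For a continuous $\phi:[0,1]\to[0,\infty)$ let
\[
\phi^s_t=\begin{cases}\phi(\lambda_t)&\text{if }t\le s\;,\\
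\theta_sP_s[\phi(\rho_{t-s})]&\text{if }t>s\;,\end{cases}
\qquad\qquad \widehat\phi=\int m(s)\,\phi^s\,ds\;.
\]
If $\phi$ is concave, Jensen's inequality and $\phi\ge0$ give
$\phi^s\le\phi(\rho^s)$, and then $\widehat\phi\le\phi(\sigma)$. Apply this to
$\chi(r)$, $1-r$ and $r$. By \eqref{comp}, with $K=c_1/c_0$,
\begin{equation}\label{dom}
\widehat\chi\le\chi(\sigma)\;,\qquad 0\le\widehat B\le KB(\sigma)\;,\qquad
0\le\widehat D\le KD(\sigma)\;.
\end{equation}
Time translations and the heat semigroup are strongly continuous in $L^1$, so
$\|\widehat\phi-\phi(\rho)\|_1\to0$ as $\e\downarrow0$, for every $\phi$. For
$\phi(r)=r$ we have $|\sigma-\widehat\phi|\le1-\theta_{2\e}$, whence
$\|\sigma-\rho\|_1\to0$. As $B$ and $D$ are Lipschitz,
\begin{equation}\label{rest}
R_\e:=\|\widehat B-B(\sigma)\|_1+\|\widehat D-D(\sigma)\|_1\longrightarrow0\;.
\end{equation}

\smallskip
\emph{The cost.} Fix $0<\alpha<1$ and $G\in C^{1,2}$, and let
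$G^s_t=P_sG_{t+s}$ for $0\le t\le T-s$. Split $L_G(\rho^s)$ at time $s$. On
$[0,s]$ the path solves \eqref{hydro}. On $[s,T]$ the term $P_{t-s}\xi_s$ solves
the heat equation and contributes nothing. Since $P_s$ is symmetric and commutes
with $\Delta$,
\begin{equation}\label{split}
L_G(\rho^s)=\int_0^s\lan F(\lambda_t),G_t\ran\,dt+\theta_s\,L^{T-s}_{G^s}(\rho)\;.
\end{equation}
In the first term use
$F(\lambda)G\le B(\lambda)e_\alpha(G)+D(\lambda)e_\alpha(-G)$. For the second,
Lemma \ref{cont} with the test function $\alpha G^s$ gives
\[
L^{T-s}_{G^s}(\rho)\le\alpha^{-1}I(\rho)
+\alpha^{-1}\mathcal H^{T-s}_{\alpha G^s}(\rho)\;.
\]
By Jensen's inequality, $(\nabla P_sG)^2\le P_s[(\nabla G)^2]$ and
$e_\alpha(\pm P_sG)\le P_s[e_\alpha(\pm G)]$. Insert these bounds in the last
term, and move $P_s$ onto the coefficients. As $\alpha,\theta_s\le1$ and
$I(\rho),\chi\ge0$, \eqref{split} yields
\[
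L_G(\rho^s)\le\alpha^{-1}I(\rho)+\iint\Big\{\tfrac12\chi^s\,(\nabla G)^2
+B^s\,e_\alpha(G)+D^s\,e_\alpha(-G)\Big\}\;.
\]
The functional $L_G$ is affine in the path. We may therefore integrate against
$m(s)\,ds$, and subtract $\mathcal H_G(\sigma)$, to get
\begin{align*}
J_G(\sigma)\le\alpha^{-1}I(\rho)
&+\iint\tfrac12\big(\widehat\chi-\chi(\sigma)\big)(\nabla G)^2\\
&+\iint\Big\{\widehat B\,e_\alpha(G)-B(\sigma)(e^G-1)\Big\}\\
&+\iint\Big\{\widehat D\,e_\alpha(-G)-D(\sigma)(e^{-G}-1)\Big\}\;.
\end{align*}
By \eqref{dom} the first integral is nonpositive, and Lemma \ref{scalar} bounds
the sum of the other two by $C_{\alpha,K}R_\e$. This does not depend on $G$, so
\[
I(\sigma^\e)\le\alpha^{-1}I(\rho)+C_{\alpha,K}R_\e\;.
\]
Let $\e\downarrow0$, using \eqref{rest}, and then $\alpha\uparrow1$.
\end{proof}

\begin{corollary}\label{same}
$I_T(\cdot|\gamma)=I$.
\end{corollary}

\begin{proof}
Let $I(\rho)<\infty$. The energy $\mathcal Q$ is a supremum of continuous
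functionals on $D([0,T],\M_{+,1})$. Hence
$\mathcal Q(\rho)\le\liminf_{\e\downarrow0}\mathcal Q(\sigma^\e)$, which is
finite by Lemma \ref{energy} and Theorem \ref{dense}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

Both bounds come from one family of martingales. For $G\in C^{1,2}$ let
$f_t(\eta)=\exp\{N\lan\pi^N(\eta),G_t\ran\}$. Then
\[
M^G_t=\frac{f_t(\eta_t)}{f_0(\eta_0)}\,
\exp\Big\{-\int_0^t\frac{(\partial_s+\mathcal L_N)f_s}{f_s}(\eta_s)\,ds\Big\}
\]
is a positive martingale of mean one. Put
\begin{gather*}
h_1=\tfrac12(\nabla G)^2\;,\qquad h_2=e^G-1\;,\qquad h_3=e^{-G}-1\;,\\
\Psi_1=\tfrac12[\eta(0)-\eta(1)]^2\;,\qquad \Psi_2=(1-\eta(0))\,c\;,\qquad
\Psi_3=\eta(0)\,c\;.
\end{gather*}
The means of the $\Psi_j$ under $\nu_r$ are $\chi(r)$, $B(r)$ and $D(r)$. A
Taylor expansion and a summation by parts give, uniformly in $t$ and $\eta$,
\begin{equation}\label{taylor}
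\frac{\mathcal L_Nf_t}{Nf_t}(\eta)=\tfrac12\lan\pi^N(\eta),\Delta G_t\ran
+\frac1N\sum_{j=1}^3\sum_{x\in\T_N}h_j(t,x/N)\Psi_j(\tau_x\eta)+o(1)\;.
\end{equation}
In particular, $Z^G:=N^{-1}\log M^G_T$ is bounded by a constant independent of
$N$. The next lemma says that, near a given path, $Z^G$ is close to $J_G$.

\begin{lemma}\label{local}
For $\pi\in\CC$, $G\in C^{1,2}$ and $\beta,\ell>0$ there is an open set
$U\ni\pi$ such that
\[
\limsup_{N\to\infty}\frac1N\log\PP_N\big[\pi^N\in U,\ |Z^G-J_G(\pi)|>\beta\big]
\le-\ell\;.
\]
\end{lemma}

\begin{proof}
By \eqref{taylor} and the hypothesis on $\eta^N$,
\[
Z^G=L_G(\pi^N)-\sum_{j=1}^3\int_0^T\frac1N\sum_x
h_j(t,x/N)\Psi_j(\tau_x\eta_t)\,dt+o(1)
\]
uniformly over trajectories. The functional $L_G$ is continuous at $\pi$. Apply
the superexponential estimate, Proposition \ref{superexp}, to each of the three
integrals.
\end{proof}

\begin{lemma}\label{tight}
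For each $\ell>0$ there is a compact set $\KK_\ell\subset\CC$ such that
\[
\limsup_{N\to\infty}\frac1N\log Q_N(U^c)\le-\ell
\qquad\text{for every open }U\supset\KK_\ell\;.
\]
\end{lemma}

\begin{proof}
For $g\in C^2(\T)$, \eqref{taylor} and Doob's inequality for $M^g_t/M^g_s$ give
\[
\PP_N\Big[\sup_{s\le t\le s+\delta}\lan\pi^N_t-\pi^N_s,g\ran\ge A\Big]
\le e^{-N(A-C(g)\delta)}\;.
\]
Use this for $g=\pm Ag_k/\beta$, $\beta>0$, on consecutive intervals of length
$\delta$. Let $N\to\infty$, $\delta\downarrow0$ and $A\uparrow\infty$, in this
order. Writing $\omega(\pi,\delta)=\sup_{|t-s|\le\delta}d(\pi_t,\pi_s)$, we
obtain numbers $\delta_j>0$ such that
\[
\limsup_{N\to\infty}\frac1N\log Q_N\big[\omega(\pi,\delta_j)>1/j\big]\le-\ell\;,
\qquad j\ge1\;.
\]
Let $\KK_\ell$ be the set of $\pi\in\CC$ with $\omega(\pi,\delta_j)\le1/j$ for
all $j$. It is compact by the Arzel\`a-Ascoli theorem.

Let $U\supset\KK_\ell$ be open. It suffices to find $n$ such that, for $N\ge n$,
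every trajectory of $\pi^N$ that satisfies the first $n$ conditions lies in
$U$. If there were no such $n$, the diagonal argument of Arzel\`a and Ascoli
would give trajectories outside $U$, with $N\to\infty$, converging uniformly.
The limit would satisfy all the conditions, start from $\gamma$ and, by the
exclusion rule, take values in $\M_{+,1}$. It would thus belong to
$\KK_\ell\subset U$, which is impossible as $U$ is open.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{same} we may work with $I$.

\smallskip
\emph{Upper bound.} We claim that whenever $0\le q<I(\pi)$ there is an open set
$U\ni\pi$ with
\begin{equation}\label{locup}
\limsup_{N\to\infty}\frac1N\log Q_N(U)<-q\;.
\end{equation}
If $\pi\notin\KK_{q+1}$, take a ball whose closure misses $\KK_{q+1}$, and
apply Lemma \ref{tight}. Otherwise $\pi\in\CC$. Choose $G$ and $\beta>0$ with
$J_G(\pi)\ge q+2\beta$, and take $U$ from Lemma \ref{local} with $\ell=q+1$.
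Then \eqref{locup} follows from the Markov inequality
$\PP_N[Z^G\ge q+\beta]\le e^{-N(q+\beta)}$.

Let $\mathcal C$ be closed and $0\le q<\inf_{\mathcal C}I$; there is nothing to
prove if the infimum is $0$. Cover $\mathcal C\cap\KK_{q+1}$ by finitely many
open sets satisfying \eqref{locup}. Together with $\mathcal C^c$ they cover
$\KK_{q+1}$, so Lemma \ref{tight} gives
$\limsup N^{-1}\log Q_N(\mathcal C)\le-q$.

\smallskip
\emph{Lower bound.} By Theorem \ref{dense} it is enough to show that
\begin{equation}\label{low}
\liminf_{N\to\infty}\frac1N\log Q_N(\mathcal O)\ge-I(\sigma)
\qquad\text{for }\sigma\in\Pi\cap\mathcal O\;.
\end{equation}
Take $H$ from Lemma \ref{exposed}, and $\ell>0$ such that $Z^H\le\ell-1$ for
all $N$. Call a sequence of events $E_N$ negligible if
$\limsup N^{-1}\log\PP_N[E_N]\le-\ell$. In that case $\EE_N[M^H_T;E_N]\to0$.

Let $\pi\in\KK_\ell\setminus\{\sigma\}$. By Lemma \ref{exposed} there are $G$
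and $\beta'>0$ with $J_G(\pi)\ge J_H(\pi)+3\beta'$. By Lemma \ref{local},
applied to $G$ and to $H$, there is an open $U_\pi\ni\pi$ such that
$Z^H\le Z^G-\beta'$ on $\{\pi^N\in U_\pi\}$, outside negligible events. Hence
\[
\EE_N[M^H_T;\,\pi^N\in U_\pi]\le e^{-N\beta'}\,\EE_N[M^G_T]+o(1)\longrightarrow0\;.
\]
Next, given $\beta>0$, Lemma \ref{local} provides an open $U_\sigma$ with
$\sigma\in U_\sigma\subset\mathcal O$ and
\[
\EE_N[M^H_T;\,\pi^N\in U_\sigma]\le e^{N(J_H(\sigma)+\beta)}\,Q_N(\mathcal O)+o(1)\;.
\]
Finitely many of the $U_\pi$, together with $U_\sigma$, cover $\KK_\ell$. The
event that $\pi^N$ lies outside their union is negligible, by Lemma
\ref{tight}. Therefore
\[
1=\EE_N[M^H_T]\le e^{N(J_H(\sigma)+\beta)}\,Q_N(\mathcal O)+o(1)\;.
\]
Since $J_H(\sigma)\le I(\sigma)$ and $\beta$ is arbitrary, \eqref{low} follows.

\smallskip
\emph{Level sets.} Let $q\ge0$. By the lower bound, $I>q$ throughout any open
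set that satisfies \eqref{locup}. We found such a set around every $\pi$ with
$I(\pi)>q$, and around every $\pi\notin\KK_{q+1}$. So $\{I\le q\}$ is a closed
subset of the compact set $\KK_{q+1}$.
\end{proof}

\section{Appendix}\label{secapp}

We prove here the two classical statements used above.

\begin{proof}[Proof of Proposition \ref{lambda}]
By \eqref{comp}, the function $f(r)=F(r)+ar$ maps $[0,1]$ into $[c_0,c_1]$.
Hence the right-hand side of
\[
\lambda_t=\theta_tP_t\gamma+\int_0^t\theta_{t-s}P_{t-s}f(\lambda_s)\,ds
\]
maps $[0,1]$-valued functions to $[0,1]$-valued functions. It is a contraction
for the norm $\sup_{t,u}e^{-At}|\lambda(t,u)|$ when $A$ is large. Its fixed
point solves \eqref{hydro} in the sense of distributions, and is weakly
continuous at $t=0$. The integral lies between $(1-\theta_t)c_0/a$ and
$(1-\theta_t)c_1/a$, which gives \eqref{xi} and the bounds on $\xi$.

Since $f(\lambda)$ is bounded, the same formula shows that $\lambda$ is locally
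H\"older continuous for $t>0$. By the interior Schauder theory
\cite[Chapter 8]{kr}, a solution of $\partial_tv-\frac12\Delta v=g$ is, locally,
two orders more regular than $g$ in the parabolic H\"older scale. Iterating
with $g=F(\lambda)$ shows that $\lambda$, and hence $\xi$, is smooth for $t>0$.
\end{proof}

The next result is a local form of the superexponential estimate of
\cite{kov,jlv}. In the proof, the factors of a monomial are moved to disjoint
boxes, a device used for instance in \cite{bpgn}.

\begin{proposition}\label{superexp}
Let $\Psi$ be a cylinder function, $\widetilde\Psi(r)=E_{\nu_r}[\Psi]$,
$h\in C([0,T]\times\T)$, $\rho\in\CC$ and $\beta,\ell>0$. Write
\[
W_N(\Psi)=\int_0^T\frac1N\sum_{x\in\T_N}h(t,x/N)\,\Psi(\tau_x\eta_t)\,dt\;.
\]
There is an open set $U\ni\rho$ such that
\[
\limsup_{N\to\infty}\frac1N\log\PP_N\Big[\pi^N\in U,\
\Big|W_N(\Psi)-\iint h\,\widetilde\Psi(\rho)\Big|>\beta\Big]\le-\ell\;.
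\]
\end{proposition}

\begin{proof}
For constant $\Psi$ this is the convergence of Riemann sums. By linearity we
may thus assume that $\Psi=\eta(y_1)\cdots\eta(y_k)$ with $y_1<\dots<y_k$, so
that $\widetilde\Psi(r)=r^k$. For $0<\e<1/(k+2)$ and $n=\lfloor\e N\rfloor$ let
\[
\Psi^\e(\eta)=\prod_{i=1}^k\frac1n\sum_{z=in+1}^{(i+1)n}\eta(z)\;,\qquad
V_t(\eta)=\sum_xh(t,x/N)\,(\Psi-\Psi^\e)(\tau_x\eta)\;.
\]
For large $N$, $\Psi^\e(\eta)$ is an average of terms $\Psi(\Sigma\eta)$, where
each $\Sigma$ is a composition of at most $k(k+2)n$ nearest-neighbor exchanges.
Indeed, given one site $z_i$ in each box, carry the content of $z_1$ to $y_1$,
then that of $z_2$ to $y_2$, and so on.

Let $\nu=\nu_{1/2}$, and let $f$ have norm $1$ in $L^2(\nu)$. Set
\[
r_x=E_\nu\big|f(\eta^{x,x+1})^2-f(\eta)^2\big|\;,\qquad
\mathcal E=\sum_xE_\nu\big[(f(\eta^{x,x+1})-f(\eta))^2\big]\;.
\]
By the Schwarz inequality, $\sum_xr_x\le2\sqrt{N\mathcal E}$. Exchanges preserve
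$\nu$, so a change of variables and a telescoping sum bound
$|E_\nu[(\Psi(\eta)-\Psi(\Sigma\eta))f(\eta)^2]|$ by the sum of the $r_x$ over
the exchanges that compose $\Sigma$. Summing over translations,
\[
|E_\nu[V_tf^2]|\le\|h\|_\infty\,k(k+2)\,n\sum_xr_x
\le C\e N^{3/2}\sqrt{\mathcal E}\;,
\]
with $C$ independent of $\e$ and $N$. Flips also preserve $\nu$, which gives
$E_\nu[f\mathcal L_Nf]\le c_1N-N^2\mathcal E/4$. Consequently
\[
E_\nu\big[f\,(\mathcal L_N\pm\e^{-1}V_t)f\big]\le(c_1+C^2)N\;.
\]
By the Feynman-Kac formula, the conditional expectation $v_t(\eta)$ of
$\exp\{\pm\e^{-1}\int_t^TV_s(\eta_s)\,ds\}$ given $\eta_t=\eta$ solves
$-\partial_tv=(\mathcal L_N\pm\e^{-1}V_t)v$, $v_T=1$. The last bound and
Gronwall's inequality give $\|v_0\|_{L^2(\nu)}\le e^{(c_1+C^2)NT}$. Since
$v_0(\eta^N)\le2^{N/2}\|v_0\|_{L^2(\nu)}$, the Markov inequality yields
\begin{equation}\label{repl}
\limsup_{N\to\infty}\frac1N\log\PP_N\big[|W_N(\Psi)-W_N(\Psi^\e)|>\beta/3\big]
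\le C'-\frac\beta{3\e}\;,
\end{equation}
with $C'$ independent of $\e$.

By Lebesgue's differentiation theorem,
\[
p^\e(t,u):=\prod_{i=1}^k\frac1\e\int_{u+i\e}^{u+(i+1)\e}\rho(t,v)\,dv
\]
tends to $\rho^k$ almost everywhere as $\e\downarrow0$. Fix $\e$ so small that
$|\iint h\,(p^\e-\rho^k)|\le\beta/3$ and that the right-hand side of
\eqref{repl} is at most $-\ell$.

Finally, consider any sequence of trajectories along which $N\to\infty$ and
$\pi^N\to\rho$ in $\DD$. The limit is continuous in time and has no atoms, so
$\Psi^\e(\tau_{\lfloor Nu\rfloor}\eta_t)\to p^\e(t,u)$ for all $(t,u)$. By
bounded convergence, $W_N(\Psi^\e)\to\iint h\,p^\e$. Hence there is an open
$U\ni\rho$ such that $|W_N(\Psi^\e)-\iint h\,p^\e|\le\beta/3$ whenever $N$ is
large and $\pi^N\in U$. Together with \eqref{repl}, this proves the
proposition.
\end{proof}

\end{document}
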